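\documentclass[10pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\X}{\mathcal{X}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the ergodicity of nonconservative semigroups]{A short proof of the ergodicity of nonconservative semigroups under an irreducibility type condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cloez and Gabriel showed that an irreducibility type condition, either global or localized by Lyapunov functions, forces a positive semigroup to converge exponentially fast to its Perron eigenelements.
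They obtained this by adapting the proofs of earlier nonconservative Doeblin and Harris theorems.
We give a direct and self-contained proof, based on one pointwise contraction estimate.
It uses no $h$-transform, no ergodic theorem and no compactness, and it yields an explicit rate.
The same argument also proves the sufficiency part of the nonconservative Harris theorem of Bansaye, Cloez, Gabriel and Marguet.
\end{abstract}

\maketitle

\section{The main result}

This note gives a new proof of the main theorem of Cloez and Gabriel~\cite{CG}, which describes the large time behavior of positive semigroups that do not preserve mass.
We first fix the spaces on which these semigroups act.

\medskip

Let $\X$ be a nonempty measurable space and $V:\X\to(0,\infty)$ a measurable weight.
We write $\B(V)$ for the Banach space of measurable functions $f:\X\to\R$ with
\[\|f\|:=\sup_{\X}|f|/V<\infty,\]
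and $\B_+(V)$ for its nonnegative elements.
The positive measures $\mu$ with $\mu(V)<\infty$ form a cone $\M_+(V)$, and their differences form a Banach space $\M(V)$ with norm
\[\|\mu\|_{\M(V)}=\sup_{\|f\|\leq1}\mu(f).\]
For $V=\1$ this is the total variation norm $\|\cdot\|_{\rm TV}$.

Throughout, $(M_t)_{t\geq0}$ is a semigroup of linear maps $f\mapsto M_tf$ on $\B(V)$ and $\mu\mapsto\mu M_t$ on $\M(V)$, which preserve the two positive cones and satisfy $(\mu M_t)(f)=\mu(M_tf)$.
Each $M_t$ is bounded, since $|M_tf|\leq\|f\|M_tV$.
As in~\cite{CG}, it is understood that the sets and functions in the hypotheses, including the integrands, are measurable.
No continuity in time is assumed.

\medskip

The first set of assumptions bears on the whole of $\X$.

\begin{hyp}\label{hyp:global}
We have $V=\1$, and there are constants $\tau,c>0$, $A\geq1$ and probability measures $(\sigma_{x,y})_{x,y\in\X}$ on $[0,\tau]$ such that $A^{-1}\leq M_s\1\leq A$ for $s\in[0,\tau]$ and
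\begin{gather}
\delta_xM_\tau\geq c\int_0^\tau\delta_yM_{\tau-s}\,\sigma_{x,y}(ds)\qquad\text{for all }x,y\in\X,\tag{H1}\label{H1}\\
\sup_{x,x'\in\X}\,\inf_{y\in\X}\|\sigma_{x,y}-\sigma_{x',y}\|_{\rm TV}<2.\tag{H2}\label{H2}
\end{gather}
\end{hyp}

Condition~\eqref{H1} plays the role of irreducibility and~\eqref{H2} that of aperiodicity.
In the second set of assumptions they are only required on a subset $K$, and two Lyapunov functions control what happens elsewhere.

\begin{hyp}\label{hyp:local}
There are a set $K\subset\X$, a function $\psi$ with $0<\psi\leq V$ and $\sup_KV/\psi<\infty$, constants $\tau,\theta,c>0$, $\beta>\alpha>0$, $A\geq1$, and probability measures $(\sigma_{x,y})_{x,y\in K}$ on $[0,\tau]$ such that
\begin{gather}
M_sV\leq AV\quad\text{and}\quad M_s\psi\geq A^{-1}\psi\qquad\text{for all }s\in[0,\tau],\tag{A0}\label{A0}\\
M_\tau V\leq\alpha V+\theta\1_K\psi,\tag{A1}\label{A1}\\
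M_\tau\psi\geq\beta\psi,\tag{A2}\label{A2}\\
\frac{M_\tau f(x)}{\psi(x)}\geq c\int_0^\tau\frac{M_{\tau-s}f(y)}{\psi(y)}\,\sigma_{x,y}(ds)\qquad\text{for all }f\in\B_+(V),\ x,y\in K,\tag{H1'}\label{H1loc}\\
m:=\inf_{x,x'\in K}\,\sup_{y\in K}\int_0^\tau\frac{M_{\tau-s}(\psi\1_K)(y)}{\psi(y)}\,(\sigma_{x,y}\wedge\sigma_{x',y})(ds)>0.\tag{H2'}\label{H2loc}
\end{gather}
\end{hyp}

Two comments are in order.

\smallskip

First, the arXiv text of~\cite{CG} displays~\eqref{H2loc} with $\sup_{x,x'}\inf_y$ in place of $\inf_{x,x'}\sup_y$.
This is a misprint.
The proof given there uses the form above, and the theorem is false with the other one.
To see this, take the rotation $M_tf(x)=f(x+t)$ on $\X=K=\R/\mathbb Z$, with $V=\psi=\1$, $\tau=1$, and $\sigma_{x,y}=\delta_s$ where $s\in[0,1)$ and $x+s=y$.
Then \eqref{A0}, \eqref{A1}, \eqref{A2} and~\eqref{H1loc} hold, and the integral in~\eqref{H2loc} equals $1$ for every $y$ when $x=x'$.
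Yet $\delta_xM_t$ does not converge.

\smallskip

Second, Hypothesis~\ref{hyp:global} is a particular case of Hypothesis~\ref{hyp:local}, with $K=\X$, $\psi=\1$, $\beta=2\alpha=A^{-1}$ and $\theta=A$.
Indeed~\eqref{H1loc} is then~\eqref{H1}, and~\eqref{H2loc} follows from~\eqref{H2} because $M_{\tau-s}\1\geq A^{-1}$ and $\sigma_{x,y}\wedge\sigma_{x',y}$ has mass $1-\frac12\|\sigma_{x,y}-\sigma_{x',y}\|_{\rm TV}$.

\medskip

The result that we prove is~\cite[Theorem~1.1]{CG}.

\begin{theo}\label{th:main}
Under Hypothesis~\ref{hyp:global} or Hypothesis~\ref{hyp:local}, there is exactly one triplet $(\gamma,h,\lambda)\in\M_+(V)\times\B_+(V)\times\R$ such that $\gamma(h)=\|h\|=1$ and
\[\gamma M_t=\e^{\lambda t}\gamma,\qquad M_th=\e^{\lambda t}h\qquad\text{for all }t\geq0.\]
The function $h$ is positive everywhere, and there are $C,\omega>0$ such that
\begin{equation}\label{eq:main}
\big\|\e^{-\lambda t}\mu M_t-\mu(h)\gamma\big\|_{\M(V)}\leq C\e^{-\omega t}\|\mu\|_{\M(V)}\qquad\text{for all }\mu\in\M(V),\ t\geq0.
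\end{equation}
\end{theo}

In~\cite{CG}, the hypotheses are shown to imply a mass ratio bound and a coupling condition of the kind introduced in~\cite{CV16}.
The reader is then told how to adapt the proofs of~\cite{BCG} in the global case and of~\cite{BCGM} in the local case, and this is where most of the work lies.
The proof in~\cite{BCGM} builds a time-inhomogeneous conservative propagator, finds a family of Lyapunov functions for it, shows that their sublevel sets are small, applies a variant of Harris's theorem, and returns to $(M_t)_{t\geq0}$ through estimates on the mass $M_t\psi$.
The short argument of~\cite{CV20} deduces a comparable statement from the general theorem on quasi-stationary distributions of~\cite{CV23}.
The later approaches of~\cite{DHJ,FGM,CGMM,Vil} work under different hypotheses, and rely on conservative transforms or on regularity or compactness properties.

We work instead with $M_\tau$ itself, acting on functions.
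The idea is that, of two nonnegative functions whose sum is large on $K$, at least one becomes large on all of $K$ after time $\tau$.
The iterated drift condition then spreads this gain to the whole space, up to a small multiple of $V$.
No minorization outside $K$ is needed, and the eigenelements are read off from the resulting contraction.

Several ingredients are borrowed.
Step~\#1 below uses \eqref{H1loc} and~\eqref{H2loc} in the same way as~\cite{CG}, shortened by a maximum principle.
Adding a small multiple of the Lyapunov function to the weight is the device of Hairer and Mattingly~\cite{HM}, see also~\cite{CM}, and our weights $W_n$ are close to those of~\cite{BCGM} multiplied by $M_{n\tau}\psi$.
Improving one side or the other of a two-sided bound is the classical way of proving decay of oscillation.
Finally, obtaining $\lambda$ from a multiplicative function and $h$ from a convergent product is standard, see~\cite{CV20,DHJ}.
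Our contribution is Step~\#2, which replaces the propagator, its Lyapunov functions, the small set lemma and Harris's theorem by two applications of a single inequality.

\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to treat Hypothesis~\ref{hyp:local}.
Replacing $M_t$ by $\beta^{-t/\tau}M_t$ only shifts $\lambda$ and changes the constants in the hypothesis, so we assume $\beta=1$, and hence $\alpha<1$.
Set
\[P=M_\tau,\qquad\chi=\psi\1_K,\qquad u_n=P^n\psi.\]
By~\eqref{A2} we have $0<u_n\leq u_{n+1}$.
Outside $K$, \eqref{A1} therefore gives $u_n\leq Pu_n\leq\alpha\|u_n\|V$.
Since $\alpha<1$, the set $K$ is nonempty and we have the maximum principle
\begin{equation}\label{eq:max}
\|u_n\|=\sup_Ku_n/V\leq\sup_Ku_n/\psi.
\end{equation}

\step{Step \#1: two lower bounds on $K$.}
We show that there are $d,\eta\in(0,1]$ such that
\begin{gather}
u_n\geq d\,\|u_n\|\,\chi\qquad\text{for all }n\geq0,\label{eq:harnack}\\
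\text{if }f,g\in\B_+(V)\text{ and }f+g\geq2\chi,\quad\text{then }Pf\geq\eta\chi\ \text{ or }\ Pg\geq\eta\chi.\label{eq:alt}
\end{gather}

By~\eqref{A0}, $M_su_n=P^nM_s\psi\geq A^{-1}u_n$ for $s\in[0,\tau]$.
Apply~\eqref{H1loc} to $f=u_n$, take the supremum over $y\in K$ and use~\eqref{eq:max}.
This gives
\[u_{n+1}\geq cA^{-1}\|u_n\|\chi\geq cA^{-2}\|u_{n+1}\|\chi.\]
Since $u_0\geq\chi$ and $\|u_0\|\leq1$, we get~\eqref{eq:harnack} with $d=\min(1,cA^{-2})$.

For $f,g$ as in~\eqref{eq:alt} and $x,x',y\in K$, adding two instances of~\eqref{H1loc} gives
\[\frac{Pf(x)}{\psi(x)}+\frac{Pg(x')}{\psi(x')}\geq2c\int_0^\tau\frac{M_{\tau-s}\chi(y)}{\psi(y)}\,(\sigma_{x,y}\wedge\sigma_{x',y})(ds).\]
Hence $\inf_K(Pf/\psi)+\inf_K(Pg/\psi)\geq2cm$, and~\eqref{eq:alt} holds with $\eta=\min(1,cm)$.

\step{Step \#2: the contraction.}
Let $B=\max\big(1,\frac{\theta}{d(1-\alpha)}\big)$, choose an integer $N\geq1$ with $(1+4B)\alpha^N\leq\frac12$, and put
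\[\eps=\frac{\eta^N}{2B},\qquad\kappa=\frac{\eps}{2B},\qquad q=1-\frac\eps2\in\big[\tfrac34,1\big),\qquad W_n=u_n+\kappa\|u_n\|V.\]
We claim that, for all $n\geq0$ and $f\in\B(V)$,
\begin{equation}\label{eq:contr}
|f|\leq W_n\quad\Longrightarrow\quad\big|P^Nf\pm\eps u_{n+N}\big|\leq q\,W_{n+N}\quad\text{on $\X$, for one of the two signs.}
\end{equation}

Iterating~\eqref{A1} gives, for all $k\geq1$,
\begin{equation}\label{eq:drift}
P^kV\leq\alpha^kV+\theta\sum_{j=0}^{k-1}\alpha^{k-1-j}P^j\chi.
\end{equation}
Consequently, for any function $G$,
\begin{equation}\label{eq:key}
G\geq d\,P^j\chi\ \text{ for all }0\leq j<N\quad\Longrightarrow\quad P^NV\leq\alpha^NV+BG.
\end{equation}
This is the inequality that we use twice.
Let $u=u_n/\|u_n\|$, so that $d\chi\leq u\leq V$ and $u\leq Pu$.
After dividing $f$ by $\|u_n\|$, we have $|f|\leq W:=u+\kappa V$.

First, $P^Nu\geq P^ju\geq d\,P^j\chi$ for $j<N$.
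So~\eqref{eq:key} applies to $G=P^Nu$, and since $\kappa B=\eps/2$,
\begin{equation}\label{eq:upper}
P^NW\leq\big(1+\tfrac\eps2\big)P^Nu+\kappa\alpha^NV.
\end{equation}

Second, $W+f$ and $W-f$ are nonnegative and their sum is at least $2d\chi$.
By~\eqref{eq:alt}, after changing $f$ into $-f$ if necessary, $P(W+f)\geq d\eta\chi$.
Also $P\chi\geq\eta\chi$, by~\eqref{eq:alt} with both functions equal to $\chi$.
Hence $P^{N-j}(W+f)\geq d\eta^N\chi$ for $0\leq j<N$.
Applying $P^j$, we see that~\eqref{eq:key} applies to $G=\eta^{-N}P^N(W+f)$, and since $u\leq V$,
\begin{equation}\label{eq:lower}
P^N(W+f)\geq2\eps\big(P^Nu-\alpha^NV\big).
\end{equation}

We now bound $P^Nf$ from above by $P^NW$ and from below by~\eqref{eq:lower}, and then use~\eqref{eq:upper}:
\begin{align*}
\big|P^Nf-\eps P^Nu\big|&\leq P^NW-\eps P^Nu+2\eps\alpha^NV\\
&\leq q\,P^Nu+(1+4B)\alpha^N\kappa V\ \leq\ q\,\big(P^Nu+\kappa V\big).
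\end{align*}
Multiplying by $\|u_n\|$, which is at most $\|u_{n+N}\|$, proves~\eqref{eq:contr}.

\step{Step \#3: iteration.}
Define $\omega>0$ by $\e^{-\omega N\tau}=q$.
We show that there is a constant $C_1$, and for each $f\in\B(V)$ a real number $\ell(f)$, such that
\begin{equation}\label{eq:ratio}
\big\|M_tf-\ell(f)M_t\psi\big\|\leq C_1\e^{-\omega t}\,\|f\|\,\|M_t\psi\|\qquad\text{for all }t\geq0.
\end{equation}
By homogeneity we may assume $\|f\|=\kappa\|\psi\|$, so that $|f|\leq W_0$.
Starting from $\ell_0=0$, repeated use of~\eqref{eq:contr} produces numbers $\ell_{j+1}=\ell_j\pm\eps q^j$ such that
\[\big|P^{jN}(f-\ell_j\psi)\big|\leq q^j\,W_{jN}\qquad\text{for all }j\geq0.\]
They converge to a limit $\ell$, with $|\ell-\ell_j|\leq2q^j$.
As $\|W_n\|\leq2\|u_n\|$, it follows that
\[\big\|P^{jN}(f-\ell\psi)\big\|\leq4q^j\|u_{jN}\|.\]
For $s\leq N\tau$ the operator $M_s$ has norm at most $A^N$.
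So if $jN\tau\leq t\leq(j+1)N\tau$,
\[\|M_t(f-\ell\psi)\|\leq4A^Nq^j\|u_{jN}\|\qquad\text{and}\qquad\|u_{jN}\|\leq\|u_{(j+1)N}\|\leq A^N\|M_t\psi\|.\]
Since $q^{j+1}\leq\e^{-\omega t}$, this proves~\eqref{eq:ratio}.

\step{Step \#4: the eigenelements.}
Fix $x_0\in K$.
By~\eqref{eq:harnack}, the ratio $\|u_n\|/u_n(x_0)$ is bounded.
So~\eqref{eq:ratio} shows that $P^nf(x_0)/u_n(x_0)\to\ell(f)$, uniformly for $\|f\|\leq1$.
The positive measures $\delta_{x_0}P^n/u_n(x_0)$ thus converge in $\M(V)$ to some $\gamma\in\M_+(V)$, with $\gamma(f)=\ell(f)$ and $\gamma(\psi)=1$.

By~\eqref{eq:ratio}, $\gamma(f)=0$ if and only if $\|M_tf\|=o(\|M_t\psi\|)$ as $t\to\infty$.
This property passes from $f$ to $M_sf$, because $M_s$ is bounded and commutes with $M_t$.
Applying this to $f-\gamma(f)\psi$ yields
\[\gamma M_s=\Lambda(s)\gamma,\qquad\text{where }\Lambda(s)=\gamma(M_s\psi).\]
In particular $\Lambda(s+t)=\Lambda(s)\Lambda(t)$.
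On $[0,\tau]$ the function $\Lambda$ is at most $A\gamma(V)$, and it is bounded away from zero since $\Lambda(s)\Lambda(\tau-s)=\gamma(u_1)\geq1$.
Thus $\log\Lambda$ is additive and locally bounded, hence linear: $\Lambda(s)=\e^{\lambda s}$ for some $\lambda\in\R$.

Let $w_t=\e^{-\lambda t}M_t\psi$, so that $\gamma(w_t)=1$.
Taking $f=w_s$ in~\eqref{eq:ratio} gives a constant $C_2$ such that
\[\|w_{t+s}-w_t\|\leq C_2\e^{-\omega t}\|w_t\|\qquad\text{for all }t\geq0,\ s\in[0,\tau].\]
As $\prod_n(1+C_2\e^{-\omega n\tau})<\infty$, the family $(w_t)_{t\geq0}$ is bounded.
The same inequality then shows that it has a limit $h\in\B_+(V)$, with $\|w_t-h\|=O(\e^{-\omega t})$.
Letting $t\to\infty$ in $\gamma(w_t)=1$ and in $M_sw_t=\e^{\lambda s}w_{t+s}$, we get $\gamma(h)=1$ and $M_sh=\e^{\lambda s}h$.
Now~\eqref{eq:ratio}, multiplied by $\e^{-\lambda t}$, gives
\begin{equation}\label{eq:dual}
\big\|\e^{-\lambda t}M_tf-\gamma(f)h\big\|\leq C\e^{-\omega t}\|f\|,
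\end{equation}
and~\eqref{eq:main} follows by integrating against $\mu$.
Replacing $(\gamma,h)$ by $(\|h\|\gamma,h/\|h\|)$ achieves the required normalization and changes neither~\eqref{eq:dual} nor~\eqref{eq:main}.

\step{Conclusion.}
It remains to prove positivity and uniqueness.
Since $h=\lim_nu_n/\|u_n\|$, \eqref{eq:harnack} gives $h\geq d\chi$.
If $h(x)=0$, then $P^j\chi(x)\leq d^{-1}\e^{\lambda j\tau}h(x)=0$ for all $j$.
By~\eqref{eq:drift}, this forces $\psi(x)\leq P^kV(x)\leq\alpha^kV(x)$ for all $k$, which is impossible.
So $h>0$.

Let $(\gamma',h',\lambda')$ be another normalized triplet of eigenelements.
Then $\gamma'(h)>0$ and $\e^{\lambda't}\gamma'(h)=\gamma'(M_th)=\e^{\lambda t}\gamma'(h)$, so $\lambda'=\lambda$.
Letting $t\to\infty$ in~\eqref{eq:dual} with $f=h'$ and in~\eqref{eq:main} with $\mu=\gamma'$, we find $h'=\gamma(h')h$ and $\gamma'=\gamma'(h)\gamma$.
The normalization gives $h'=h$ and then $\gamma'=\gamma$.
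\end{proof}

The proof gives the explicit rate $\omega\geq\eta^N/(4BN\tau)$, with the constants computed after the reduction to $\beta=1$.
It never uses the assumption $\sup_KV/\psi<\infty$, which can therefore be dropped.

\section{An application to Doeblin type conditions}

After Step~\#1, the proof above uses only \eqref{A1}, \eqref{A2}, the bounds $0<\psi\leq V$ and $M_sV\leq AV$, and the two properties \eqref{eq:harnack} and~\eqref{eq:alt}.
Any other way of obtaining these two properties thus leads to the same conclusion.
As an illustration we recover~\cite[Theorem~2.1(i)]{BCGM}, the result whose proof is adapted in~\cite{CG}.

\begin{theo}\label{th:harris}
Assume that $t\mapsto\|M_tV\|$ is locally bounded, and that \eqref{A1} and~\eqref{A2} hold for some $K\subset\X$, $0<\psi\leq V$, $\tau,\theta>0$ and $\beta>\alpha>0$.
Assume also that there are $c_0,d_0\in(0,1]$ and a probability measure $\nu$ with $\nu(K)=1$ such that
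\begin{gather}
M_\tau f(x)\geq c_0\,\nu(f/\psi)\,M_\tau\psi(x)\qquad\text{for all }f\in\B_+(V),\ x\in K,\tag{A3}\label{A3}\\
\nu(M_{n\tau}\psi/\psi)\geq d_0\sup_K\,(M_{n\tau}\psi/\psi)\qquad\text{for all integers }n\geq1.\tag{A4}\label{A4}
\end{gather}
Then all the conclusions of Theorem~\ref{th:main} hold.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th:harris}]
Conditions \eqref{A3} and~\eqref{A4} are unchanged by the reduction to $\beta=1$.
We make this reduction, keep the notation $P$, $\chi$, $u_n$, and choose $A\geq1$ with $M_sV\leq AV$ for $s\in[0,\tau]$.
By \eqref{A2} and~\eqref{A3},
\[Pf\geq c_0\,\nu(f/\psi)\,\chi\qquad\text{for all }f\in\B_+(V).\]
If $f+g\geq2\chi$, then $\nu(f/\psi)+\nu(g/\psi)\geq2$, so~\eqref{eq:alt} holds with $\eta=c_0$.
Next, \eqref{A4} is trivially true for $n=0$, and with~\eqref{eq:max} it gives
\[u_{n+1}\geq c_0\,\nu(u_n/\psi)\,\chi\geq c_0d_0\|u_n\|\chi\geq c_0d_0A^{-1}\|u_{n+1}\|\chi.\]
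So~\eqref{eq:harnack} holds with $d=c_0d_0/A$.
The rest of the proof of Theorem~\ref{th:main} applies without change.
\end{proof}

\end{document}
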